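\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DL}{\mathcal{D}^{\mathcal{L}}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\one}{\boldsymbol{1}}

\title{\textbf{Maximum spectral radius of the normalized distance Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\partial_n$ be the largest eigenvalue of the normalized distance Laplacian of a connected graph of order $n$. Reinhart (2021) conjectured that $\partial_n$ is maximized by a barbell, that is, by two cliques joined by a path. Johnston and Tait placed the minimum of $2-\partial_n$ between $\Omega(1/n)$ and $O(1/\sqrt n)$ and asked for its order of magnitude. We prove Reinhart's conjecture for all sufficiently large $n$. Every maximizer is a barbell whose cliques differ in order by at most one, the order of its path is within $\frac12+o(1)$ of $\sqrt{3n}-\frac85$, and
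\[ \max \partial_n = 2-\frac{4}{\sqrt{3n}}+\frac{64}{15n}+O(n^{-3/2}).\]
This identifies a unique maximizer for almost all $n$. We also show that $\partial_n\le 2-1/(\sqrt n+6)$ for every $n\ge 3$.
\end{abstract}

\section{Introduction}

\subsection{Notation and terminology}

All graphs are finite, simple and connected. For a graph $G$ of order $n\ge2$, the \emph{distance matrix} $\D(G)$ has entries $\dist(u,v)$, where $u,v\in V(G)$. Its row sums $t(u):=\sum_v\dist(u,v)$ are the \emph{transmissions}, and $T(G)$ is the diagonal matrix that they form. The \emph{normalized distance Laplacian} is
\[ \DL(G):=I-T(G)^{-1/2}\,\D(G)\,T(G)^{-1/2},\]
and its eigenvalues are written $0=\partial_1(G)<\partial_2(G)\le\dots\le\partial_n(G)\le 2$. Thus $\partial_2(G)$ is the \emph{spectral gap} and $\partial_n(G)$ is the \emph{spectral radius}. A \emph{$\partial_n$-maximizer} is a graph whose spectral radius is largest among all graphs of order $n$.

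The \emph{barbell} $KPK_{n_1,n_2,n_3}$ consists of a path $P_{n_2}$ on $n_2$ vertices and two disjoint cliques $K_{n_1}$ and $K_{n_3}$, with one end of the path identified with a vertex of each clique. Its order is $n_1+n_2+n_3-2$. More generally, the \emph{layered graph} $K[s_0,\dots,s_L]$ has disjoint \emph{layers} $V_0,\dots,V_L$ with $|V_i|=s_i$, and two distinct vertices are adjacent exactly when they lie in the same layer or in consecutive layers. In particular,
\begin{equation}\label{eq:barbell}
K[a,\underbrace{1,\dots,1}_{L-1},b]\cong KPK_{a+1,\,L-1,\,b+1}.
\end{equation}

\subsection{Motivation and main results}

The matrix $\DL$ was introduced by Reinhart \cite{Reinhart}. The nontrivial eigenvalues of the ordinary normalized Laplacian can be arbitrarily close to $0$ and can equal $2$. A basic question about $\DL$ is how far its nontrivial eigenvalues must stay from these two values.

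At the lower end, Byrne--Johnston--Schildkraut--Tait \cite{BJST} bounded $\partial_2$ away from $0$ and conjectured that $\partial_2\ge\frac23$. Kumar--Patra \cite{KP} proved this asymptotically sharp bound. At the upper end, Reinhart \cite{Reinhart} observed that $\partial_n<2$ for $n\ge3$, found the $\partial_n$-maximizers for $n\le 10$ by computer, and made the following conjecture (see also the survey of Hogben--Reinhart \cite[Conjecture 6.4]{HR}).

\begin{conjecture}[Reinhart \cite{Reinhart}]\label{conj:Reinhart}
The maximum of $\partial_n(G)$ over the graphs of order $n$ tends to $2$ as $n\to\infty$, and it is attained by $KPK_{n_1,n_2,n_3}$ for some $n_1+n_2+n_3=n+2$.
\end{conjecture}

Her companion conjecture, that $K_n$ is the only minimizer of $\partial_n$, was proved by Ganie--Rather--Das \cite{GRD} and Johnston--Tait \cite{JT}. The latter paper also established the limit in Conjecture \ref{conj:Reinhart}, with the following bounds. To our knowledge they have not been improved.

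\begin{theorem}[Johnston--Tait \cite{JT}]\label{thm:JT}
There is a constant $c>0$ such that every $\partial_n$-maximizer $G$ of order $n\ge3$ satisfies
\[ 2-\frac{2\sqrt2+o(1)}{\sqrt n}\le \partial_n(G)\le 2-\frac cn.\]
\end{theorem}

Johnston--Tait showed that $2-\partial_n(G)=\Theta(n^{-1/2})$ would follow from any one of three hypotheses on the extremal eigenvector. They left the order of magnitude as an open problem, and they expected the full conjecture to be difficult. Our first result settles the order of magnitude.

\begin{theorem}\label{thm:all_n}
Every graph $G$ of order $n\ge3$ satisfies
\[ \partial_n(G)\le 2-\frac1{\sqrt n+6}.\]
\end{theorem}

Our main result proves Conjecture \ref{conj:Reinhart} for all large $n$ and determines the shape of the barbell.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, and let $G$ be a $\partial_n$-maximizer. Then $G\cong KPK_{n_1,n_2,n_3}$, where
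\[ |n_1-n_3|\le1\qquad\text{and}\qquad \left|\,n_2-\sqrt{3n}+\frac85\,\right|\le\frac12+O(n^{-1/2}).\]
Moreover,
\[ \partial_n(G)=2-\frac4{\sqrt{3n}}+\frac{64}{15n}+O(n^{-3/2}).\]
\end{theorem}

So the maximizer is unique, and $n_2$ is the integer nearest to $\sqrt{3n}-\frac85$, unless $3n=(j+\frac1{10})^2+O(1)$ for an integer $j$. Only $O(\sqrt N)$ orders $n\le N$ are of this form, and for these the theorem leaves two candidates. We prove Theorem \ref{thm:all_n} in Section \ref{sec:all_n} and Theorem \ref{thm:main} in Section \ref{sec:main}.

\subsection{Further discussion}

The bound $\partial_2\ge\frac23$ holds in every finite metric space \cite{KP}. The results above have no such extension: for fixed $n$, two tight clusters that are far apart make $\partial_n$ arbitrarily close to $2$. In a graph the clusters must be joined by a path, and the length $\sqrt{3n}$ balances the cost of this path against the cost of the unit distances inside the clusters.

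For the distance Laplacian and the distance signless Laplacian, the spectral radius is maximized by the path, as shown by da Silva--Nikiforov \cite{SN}. There the quadratic form is a combination of distances with non-negative coefficients, whereas here coefficients of both signs occur. Barbells are also extremal for the adjacency spectral gap when $n$ is large \cite{LTW}, and asymptotically extremal for the spectral gap of the normalized Laplacian \cite{ACTT}.

Several ingredients of our proofs have earlier sources. Comparing the eigenvalue equations at the largest and the smallest entry of an eigenvector is the idea behind Dobrushin's ergodicity coefficient \cite{Dobrushin}. The expression of $2-\partial_n$ through the squares $(y_u+y_v)^2$, and the use of the vertices of a shortest path to bound it, appear in \cite{JT}. Replacing a vertex by a twin of another is the symmetrization of Zykov \cite{Zykov}.

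We have not computed the threshold in Theorem \ref{thm:main}, and Conjecture \ref{conj:Reinhart} remains open for the finitely many orders between $11$ and that threshold. The nearest-integer rule already gives the maximizers listed in \cite{Reinhart} for $n=9,10$, and the best barbells found there for $n=15,20,25$.

\section{Proof of Theorem \ref{thm:all_n}}\label{sec:all_n}

Let $G$ be a graph of order $n\ge3$. We abbreviate $V(G)$, $T(G)$, $\D(G)$ to $V$, $T$, $\D$, and put
\[ \sigma:=2-\partial_n(G),\qquad \rho:=1-\sigma.\]
Choose $\y\in\mathbb{R}^V$ such that $T^{1/2}\y$ is an eigenvector of $\DL(G)$ for $\partial_n(G)$. Then $(\rho T+\D)\y$ vanishes, that is,
\begin{equation}\label{eq:eigen}
\sum_{v\in V}\dist(u,v)(\rho y_u+y_v)=0\qquad\text{for all }u\in V.
\end{equation}
Since $\one^\top T\y=0$, the vector $\y$ has entries of both signs. Let $v_+$ and $v_-$ be vertices carrying its largest and its smallest entry. After scaling $\y$, possibly by a negative number, we may assume that $y_{v_+}=1$ and $y_{v_-}=-c$ with $0<c\le1$. Let $\ell:=\dist(v_+,v_-)$, and for $v\in V$ define
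\[ \alpha_v:=\dist(v,v_+),\quad \beta_v:=\dist(v,v_-),\quad r_v:=\min\{\alpha_v,\beta_v\},\quad w_v:=\frac{y_v+c}{1+c}\in[0,1].\]
Finally, set
\[ E_+:=\sum_{v}\alpha_vw_v,\qquad E_-:=\sum_v\beta_v(1-w_v),\qquad E:=E_++E_-.\]

\begin{claim}\label{claim:poles}
We have $c\ge\rho$, $E_+\le\sigma\, t(v_+)$ and $E_-\le\sigma\, t(v_-)$. Moreover,
\begin{equation}\label{eq:E}
n-\frac54-\ell+\frac{\ell^2}4\le\sum_v r_v\le E\qquad\text{and}\qquad \rho E\le\sigma(n-1)\ell.
\end{equation}
\end{claim}

\begin{proof}
Equation \eqref{eq:eigen} at $v_+$ and at $v_-$ gives
\[ E_+=\frac{c-\rho}{1+c}\,t(v_+),\qquad E_-=\frac{1-\rho c}{1+c}\,t(v_-).\]
The two fractions are non-negative because $E_\pm\ge0$, and their sum is $\sigma$. This proves the first three assertions and shows that $E\le\sigma\max\{t(v_+),t(v_-)\}$. Since $\alpha_v\le\beta_v+\ell$ and $w_{v_+}=1$,
\[ t(v_+)=E_++\sum_v\alpha_v(1-w_v)\le E+(n-1)\ell.\]
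The same bound holds for $t(v_-)$. Hence $E\le\sigma E+\sigma(n-1)\ell$, which is the last inequality in \eqref{eq:E}.

Next, $r_v\le\alpha_vw_v+\beta_v(1-w_v)$, so $\sum_vr_v\le E$. The vertices of a shortest $v_+v_-$-path contribute $\lfloor\ell^2/4\rfloor\ge(\ell^2-1)/4$ to $\sum_vr_v$, and each of the other $n-\ell-1$ vertices contributes at least $1$.
\end{proof}

Put $h:=\sqrt{n-5/4}>1.32$. By \eqref{eq:E} and the AM--GM inequality, $E\ge(h-1)\ell>0$. Therefore $\sigma>0$ and
\[ \frac1\sigma\le1+\frac{(n-1)\ell}{E}\le1+\frac{h^2+1/4}{h-1}=h+2+\frac5{4(h-1)}\le\sqrt n+6.\]
This proves Theorem \ref{thm:all_n}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Now let $G$ be a $\partial_n$-maximizer with $n$ large, and keep the notation of Section \ref{sec:all_n}. Implied constants are absolute, and all estimates are uniform in $G$ and in the vertices involved. Define
\[ \omega(\xi,\eta):=(\xi+\eta)^2-\sigma(\xi^2+\eta^2)=\rho(\xi^2+\eta^2)+2\xi\eta.\]
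For a graph $H$ and $\z\in\mathbb{R}^{V(H)}$, let
\[ Q_H(\z):=\z^\top\big(\rho T(H)+\D(H)\big)\z=\sum_{\{u,v\}}\dist_H(u,v)\,\omega(z_u,z_v),\]
where the sum is over unordered pairs. Here $\sigma$ and $\rho$ always refer to $G$. The maximality of $G$ says that
\begin{equation}\label{eq:extremal}
Q_H(\z)\ge0=Q_G(\y)\qquad\text{for every graph $H$ of order $n$ and every $\z$.}
\end{equation}
If $H=K[s_0,\dots,s_L]$ and $\z$ takes the value $z_i$ on the $i$-th layer, then
\begin{equation}\label{eq:layered}
Q_H(\z)=\sum_i\binom{s_i}2\omega(z_i,z_i)+\sum_{i<j}s_is_j(j-i)\,\omega(z_i,z_j).
\end{equation}
This formula remains valid if $s_0=0$ or $s_L=0$.

Claims \ref{claim:test}--\ref{claim:stability} show that $G$ is close to a barbell. Claims \ref{claim:layered} and \ref{claim:barbell} show that it is one, and Claims \ref{claim:balanced} and \ref{claim:length} find its parameters.

\begin{claim}\label{claim:test}
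We have $\sigma\le(4+o(1))/\sqrt{3n}$.
\end{claim}

\begin{proof}
Take $H=K[a,1,\dots,1,b]$ of order $n$ with $L=\lfloor\sqrt{3n}\rfloor$ and $|a-b|\le1$, and let $z_i=1-2i/L$. Then
\begin{align*}
\sum_{\{u,v\}}\dist_H(u,v)(z_u+z_v)^2&=4\binom a2+4\binom b2+(1+o(1))\frac n2\sum_{i=1}^{L-1}\frac{4i(L-i)}{L}+O(L^3)=(2+o(1))n^2,\\
\sum_{\{u,v\}}\dist_H(u,v)(z_u^2+z_v^2)&=2abL+O(nL^2)=\left(\tfrac12+o(1)\right)n^2L.
\end{align*}
By \eqref{eq:extremal}, $\sigma$ is at most the ratio of these two sums.
\end{proof}

Let $S_+:=\{v:\alpha_v\le\beta_v\}$ and $S_-:=V\setminus S_+$, and write $p:=|S_+|$ and $q:=|S_-|$.

\begin{claim}\label{claim:rough}
The following hold.
\begin{enumerate}[$(i)$]
\item $\ell=\Theta(\sqrt n)$, $\diam(G)=\Theta(\sqrt n)$ and $\sum_vr_v=O(n)$.
\item $\sum_{v\in S_+}(1-y_v)+\sum_{v\in S_-}(1+y_v)=O(\sqrt n)$.
\item $p,q=\Theta(n)$, and every $u\in V$ satisfies
\[ t(u)=p\alpha_u+q\beta_u+O(n)=\Theta(n^{3/2}),\qquad y_u=\frac{q\beta_u-p\alpha_u}{q\beta_u+p\alpha_u}+O(n^{-1/2}).\]
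\end{enumerate}
\end{claim}

\begin{proof}
By Claim \ref{claim:test} and \eqref{eq:E}, $E=O(\ell\sqrt n)$ and $n+\ell^2=O(\ell\sqrt n)$. Hence $\ell=\Theta(\sqrt n)$ and $\sum_vr_v\le E=O(n)$. Along a shortest path from $u$ to $\{v_+,v_-\}$, the function $r$ takes all the values $0,1,\dots,r_u$. So $r_u=O(\sqrt n)$ for every $u$, and $(i)$ follows.

We have $\beta_v\ge\ell/2$ on $S_+$ and $\alpha_v\ge\ell/2$ on $S_-$. Therefore
\begin{equation}\label{eq:w}
\sum_{v\in S_+}(1-w_v)+\sum_{v\in S_-}w_v\le\frac{2E}\ell=O(\sqrt n).
\end{equation}
This gives $(ii)$, because $1-y_v=(1+c)(1-w_v)$, $1+y_v=(1+c)w_v+(1-c)$ and $1-c\le\sigma$.

By the triangle inequality, $\dist(u,v)$ is within $r_v$ of $\alpha_u$ if $v\in S_+$, and within $r_v$ of $\beta_u$ if $v\in S_-$. With $(i)$ and $(ii)$, this yields
\[ t(u)=p\alpha_u+q\beta_u+O(n),\qquad (\D\y)_u=p\alpha_u-q\beta_u+O(n).\]
By \eqref{eq:w} and Claim \ref{claim:poles}, $p-O(\sqrt n)\le E_+\le\sigma\,t(v_+)=O(q+\sqrt n)$. As $p+q=n$, we get $q=\Theta(n)$, and the same argument with $E_-$ gives $p=\Theta(n)$. Since $\alpha_u+\beta_u\ge\ell$, it follows that $t(u)=\Theta(n^{3/2})$. Finally, $y_u=-(\D\y)_u/(\rho\,t(u))$ by \eqref{eq:eigen}.
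\end{proof}

Fix a shortest path $\Gamma=v_0v_1\dots v_\ell$ from $v_0=v_+$ to $v_\ell=v_-$. Let
\[ F:=\{u\in V:r_u>n^{1/4}\},\qquad R:=\sum_{u\in F\setminus\Gamma}r_u.\]

\begin{claim}\label{claim:stability}
We have $\ell=(1+o(1))\sqrt{3n}$, $\sigma\ell=4+o(1)$, $p,q=(\frac12+o(1))n$ and $R=o(n)$. In particular,
\begin{equation}\label{eq:profile}
y_u=\frac{\beta_u-\alpha_u}{\beta_u+\alpha_u}+o(1)\qquad\text{for all }u\in V.
\end{equation}
\end{claim}

\begin{proof}
Let $S'_\pm:=\{v\in S_\pm:r_v\le n^{1/8}\}$. By Claim \ref{claim:rough}, these two sets contain all but $O(n^{7/8})$ vertices. On $S'_+$ we have $y_v=1+o(1)$ and $t(v)=(1+o(1))q\ell$, while on $S'_-$ we have $y_v=-1+o(1)$ and $t(v)=(1+o(1))p\ell$. Thus $Q_G(\y)=0$ reads
\begin{equation}\label{eq:budget}
\sum_{\{u,v\}}\dist(u,v)(y_u+y_v)^2=\sigma\sum_vt(v)y_v^2=(2+o(1))\,pq\,\sigma\ell.
\end{equation}
The pairs inside $S'_+$ or inside $S'_-$ contribute at least $(2-o(1))(p^2+q^2)$ to the left side.

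Now fix $u\in F$. Its distance to any vertex of $S'_+$ is at least $(1-n^{-1/8})\alpha_u$, and its distance to any vertex of $S'_-$ is at least $(1-n^{-1/8})\beta_u$. Let $\mu_\pm=\pm1+o(1)$ be the mean of $\y$ on $S'_\pm$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\sum_{v\in S'_+\cup S'_-}\dist(u,v)(y_u+y_v)^2&\ge(1-o(1))\big(p\alpha_u(y_u+\mu_+)^2+q\beta_u(y_u+\mu_-)^2\big)\\
&\ge(4-o(1))\,pq\,\frac{\alpha_u\beta_u}{p\alpha_u+q\beta_u}.
\end{align*}
The last fraction is at least $r_u/n$, and we use this bound for $u\in F\setminus\Gamma$. On $\Gamma$, the denominators at $v_i$ and $v_{\ell-i}$ add up to $n\ell$, so their reciprocals add up to at least $4/(n\ell)$. Hence
\[ \sum_{u\in F\cap\Gamma}\frac{\alpha_u\beta_u}{p\alpha_u+q\beta_u}\ge\frac2{n\ell}\sum_{v_i\in F}i(\ell-i)=(1-o(1))\frac{\ell^2}{3n}.\]
Put $\lambda:=\ell/\sqrt{3n}=\Theta(1)$. Inserting these bounds into \eqref{eq:budget}, dividing by $2pq$ and using Claim \ref{claim:test}, we obtain
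\[ 2+2\lambda^2+\frac{(p-q)^2}{pq}+\frac{2R}n\le\sigma\ell+o(1)\le4\lambda+o(1).\]
Therefore $2(\lambda-1)^2+(p-q)^2/(pq)+2R/n=o(1)$, which gives the four estimates. Then \eqref{eq:profile} follows from Claim \ref{claim:rough}$(iii)$.
\end{proof}

\begin{claim}\label{claim:layered}
The graph $G$ is a layered graph $K[s_0,\dots,s_L]$, and $\y$ takes a constant value $y_k$ on each layer $V_k$. Moreover, there are an absolute constant $\varepsilon>0$ and indices $2\le k_+<k_-\le L-2$ such that
\[ y_k\ge\varepsilon\ \text{ for }k\le k_+,\qquad s_k=1\ \text{ for }k_+\le k\le k_-,\qquad y_k\le-\varepsilon\ \text{ for }k\ge k_-.\]
\end{claim}

\begin{proof}
A vertex $u$ with $\ell/4\le\alpha_u\le3\ell/4$ has $r_u\ge\ell/4$. As $R=o(n)$, only $o(\sqrt n)$ such vertices lie outside $\Gamma$. So we can choose $i\in[\ell/4,\ell/3]$ and $j\in[2\ell/3,3\ell/4]$ such that $v_i$ and $v_j$ are the only vertices at distance $i$ and $j$ from $v_+$. Put
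\[ X:=\{u:\alpha_u\le i\},\qquad Y:=\{u:\alpha_u\ge j\},\qquad W:=\{u\notin\Gamma:i<\alpha_u<j\}.\]
Every edge leaving $X$ contains $v_i$, every edge leaving $Y$ contains $v_j$, and $|W|=o(\sqrt n)$.

We first show that $W=\emptyset$. By \eqref{eq:eigen}, the pairs containing a vertex $u$ contribute
\[ C(u):=\sum_v\dist(u,v)\,\omega(y_u,y_v)=\rho\sum_v\dist(u,v)(y_v^2-y_u^2)\]
to $Q_G(\y)$. In particular, $C(v_+)\le0$. If $u\in W$, then $r_u\ge\ell/4$ and $\alpha_u+\beta_u=O(\ell)$, so $1-y_u^2=\Omega(1)$ by \eqref{eq:profile}. Claim \ref{claim:rough} then gives
\[ C(u)=\rho(1-y_u^2)\,t(u)-O(n)=\Omega(n^{3/2})\qquad(u\in W).\]
Every neighbour of $W$ outside $W$ lies on the shortest path $\Gamma$. A path through $W$ can therefore be rerouted along $\Gamma$, and deleting $W$ changes no distance between the remaining vertices. Form $H$ from $G-W$ by adding $|W|$ new vertices, adjacent to each other, to $v_+$ and to all neighbours of $v_+$. Let $\z$ equal $1$ on the new vertices and agree with $\y$ elsewhere. A single pair contributes $O(\sqrt n)$ to either quadratic form, so
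\[ Q_H(\z)=Q_G(\y)-\sum_{u\in W}C(u)+|W|\,C(v_+)+O(|W|^2\sqrt n).\]
If $W\ne\emptyset$, this is negative, contradicting \eqref{eq:extremal}.

For $u\in X$ we have $\beta_u-\alpha_u\ge\ell-2i\ge\ell/3$. For $u\in Y$ we have $\alpha_u=j+\dist(u,v_j)$ and $\beta_u\le\ell-j+\dist(u,v_j)$, so $\alpha_u-\beta_u\ge\ell/3$. By \eqref{eq:profile}, there is an absolute $\varepsilon>0$ such that $y_u\ge\varepsilon$ on $X$ and $y_u\le-\varepsilon$ on $Y$.

Define $f(u):=i-\dist(u,v_i)$ for $u\in X$ and $f(u):=\alpha_u$ for $u\notin X$. Along an edge, $f$ changes by at most $1$. So $G$ is a spanning subgraph of the layered graph $H'$ whose layers are the level sets of $f$. If $u,v$ are neither both in $X$ nor both in $Y$, then their distance is $|f(u)-f(v)|$ in both graphs, since $W=\emptyset$. Every other pair satisfies $\omega(y_u,y_v)>0$ and $\dist_{H'}(u,v)\le\dist(u,v)$. Thus $H'\ne G$ would imply $Q_{H'}(\y)<Q_G(\y)$. We conclude that $G=H'$, and we let $k_+$ and $k_-$ be the indices of the layers $\{v_i\}$ and $\{v_j\}$.

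Finally, let $u,u'$ lie in the same layer. Subtracting the equations \eqref{eq:eigen} at $u$ and $u'$ gives $(\rho\,t(u)-1)(y_u-y_{u'})=0$, so $y_u=y_{u'}$.
\end{proof}

\begin{claim}\label{claim:barbell}
We have $G=K[a,1,\dots,1,b]$, where $a,b=(\frac12+o(1))n$ and $L=(1+o(1))\sqrt{3n}$. Moreover, $y_i=1-2i/L+o(1)$ for $0\le i\le L$.
\end{claim}

\begin{proof}
Note that $L=\diam(G)=\Theta(\sqrt n)$. Suppose that $s_k\ge2$ for some $1\le k\le k_+$. Let $H^+$ be the layered graph obtained by moving one vertex from $V_k$ to $V_0$, and let $H^-$ be obtained by moving one vertex from $V_0$ to $V_k$. Both are connected and have order $n$. Let $\y^\pm$ take the value $y_i$ on the $i$-th layer of $H^\pm$. The expression \eqref{eq:layered} is quadratic in the layer sizes and vanishes for $G$, so
\begin{equation}\label{eq:second_difference}
Q_{H^+}(\y^+)+Q_{H^-}(\y^-)=\omega(y_0,y_0)+\omega(y_k,y_k)-2k\,\omega(y_0,y_k).
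\end{equation}
If $k\ge2$, the right side is at most $2\sigma(y_0^2+y_k^2)-8y_0y_k\le4\sigma-8\varepsilon^2<0$, contradicting \eqref{eq:extremal}. The same argument applies at the other end. Hence $s_2=\dots=s_{L-2}=1$.

Now suppose that $k=1$. Then the right side of \eqref{eq:second_difference} equals $2(y_0-y_1)^2$, and \eqref{eq:extremal} gives
\begin{equation}\label{eq:upper}
Q_{H^+}(\y^+)\le2(y_0-y_1)^2.
\end{equation}
Take $u\in V_0$ and $u'\in V_1$. In the equation \eqref{eq:eigen} at $u$, the layers $V_0,\dots,V_{L-2}$ contribute $O(n)$, and replacing the distance $L-1$ by $L$ causes an error of $O(n)$. Thus $\sum_{v\in V_{L-1}\cup V_L}(\rho y_0+y_v)=O(n/L)=O(\sqrt n)$. Subtracting the equations \eqref{eq:eigen} at $u$ and $u'$, we get
\[ (\rho\,t(u')-1)(y_1-y_0)=\sum_{v\in V_2\cup\dots\cup V_L}(\rho y_0+y_v)=O(\sqrt n).\]
So $y_0-y_1=O(1/n)$, and \eqref{eq:upper} gives $Q_{H^+}(\y^+)=O(n^{-2})$.

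On the other hand, $M:=\rho T(H^+)+\D(H^+)$ is positive semidefinite by \eqref{eq:extremal}. Let $v$ be the vertex of $V_2$. The entry $(M\y^+)_v$ differs from the left side of \eqref{eq:eigen} at $v$ only in the term of the moved vertex. Hence
\[ (M\y^+)_v=2(\rho y_2+y_0)-(\rho y_2+y_1)=\rho y_2+y_0+O(1/n)\ge\varepsilon.\]
The Cauchy--Schwarz inequality for $M$ now gives
\[ Q_{H^+}(\y^+)\ge\frac{(M\y^+)_v^2}{M_{v,v}}\ge\frac{\varepsilon^2}{nL}=\Omega(n^{-3/2}),\]
a contradiction. Therefore $s_1=1$, and in the same way $s_{L-1}=1$.

Each of the sets $S'_\pm$ from the proof of Claim \ref{claim:stability} has $(\frac12+o(1))n$ vertices. By the signs of $\y$, all but $O(\sqrt n)$ vertices of $S'_+$ lie in $V_0$, and all but $O(\sqrt n)$ vertices of $S'_-$ lie in $V_L$. So $a,b=(\frac12+o(1))n$, and $v_+$ and $v_-$ are within distance $n^{1/8}$ of $V_0$ and $V_L$, respectively. The remaining assertions follow from Claim \ref{claim:stability}.
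\end{proof}

It remains to compare barbells. The exact normalization of $\y$ is no longer needed, so after reversing the layers and negating $\y$ if necessary, we may assume that $a\ge b$. We now regard $\y$ as the vector $(y_0,\dots,y_L)$.

For $k\in\{L-1,L,L+1\}$, put $m=m(k):=(n+1-k)/2$. For real $\delta$ and $\z=(z_0,\dots,z_k)$, let $\Phi_{k,\delta}(\z)$ be the right side of \eqref{eq:layered} with layer sizes $m+\delta,1,\dots,1,m-\delta$. By \eqref{eq:extremal},
\begin{equation}\label{eq:Phi_nonneg}
\Phi_{k,\delta}(\z)\ge0\qquad\text{whenever $m+\delta$ and $m-\delta$ are positive integers.}
\end{equation}
Writing $\omega_{ij}$ for $\omega(z_i,z_j)$, we have $\Phi_{k,\delta}=\Phi_k+\delta\Lambda_k+\delta^2\,\Xi_k$, where
\begin{align*}
\Phi_k(\z)&=\binom m2(\omega_{00}+\omega_{kk})+m^2k\,\omega_{0k}+m\sum_{0<i<k}\big(i\,\omega_{0i}+(k-i)\,\omega_{ik}\big)+\sum_{0<i<j<k}(j-i)\,\omega_{ij},\\
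\Lambda_k(\z)&=\left(m-\tfrac12\right)(\omega_{00}-\omega_{kk})+\sum_{0<i<k}i\,(\omega_{0i}-\omega_{k,k-i}),\\
\Xi_k(\z)&=\tfrac12(\omega_{00}+\omega_{kk})-k\,\omega_{0k}.
\end{align*}
Call $\z$ \emph{odd} if $z_{k-i}=-z_i$ for all $i$, and \emph{even} if $z_{k-i}=z_i$ for all $i$. Reversing the coordinates preserves the quadratic forms $\Phi_k$ and $\Xi_k$ and changes the sign of $\Lambda_k$. So odd and even vectors are orthogonal with respect to $\Phi_k$ and $\Xi_k$, while $\Lambda_k$ vanishes on odd vectors and on even vectors. Write $\y=\x+\e$ with $\x$ odd and $\e$ even.

\begin{claim}\label{claim:balanced}
We have $a-b\le1$ and $\Phi_L(\x)\le0$.
\end{claim}

\begin{proof}
Take $k=L$ and $\delta:=(a-b)/2$. By Claims \ref{claim:stability} and \ref{claim:barbell},
\[ \delta=o(m),\qquad L^2=(6+o(1))m,\qquad\sigma L=4+o(1),\qquad x_i=1-2i/L+o(1).\]
For $0\le\theta\le1$, consider
\[ J(\theta):=\Phi_{L,\theta\delta}(\x+\theta\e)=\Phi_L(\x)+\theta^2A+\theta^4B,\]
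where
\[ A:=\Phi_L(\e)+\delta\Lambda_L(\y)+\delta^2\,\Xi_L(\x),\qquad B:=\delta^2\,\Xi_L(\e)=-\delta^2(4-2\sigma)(L-1)e_0^2\le0.\]
We show that $A+2B\ge5\delta^2$. All sums below are over $0<i<L$. First,
\[ \Xi_L(\x)=(4-2\sigma+2\sigma L)x_0^2=12+o(1).\]
Next, $\omega(e_0,e_i)\ge(\rho-\frac13)e_i^2-3e_0^2$ and $\omega(e_i,e_j)\ge-\sigma(e_i^2+e_j^2)$. Therefore
\begin{align*}
\Phi_L(\e)+2B&\ge\big((4-2\sigma)(m^2-2\delta^2)L-3mL^2\big)e_0^2+\big((\rho-\tfrac13)mL-\sigma L^2\big)\sum e_i^2\\
&\ge m^2L\,e_0^2+\tfrac12mL\sum e_i^2.
\end{align*}
Finally, $\omega(y_0,y_i)-\omega(y_L,y_{L-i})=4(\rho x_0+x_i)e_0+4(x_0+\rho x_i)e_i$ for $0\le i\le L$. So
\[ \Lambda_L(\y)=\gamma_0e_0+4\sum\gamma_ie_i,\qquad\text{where }\gamma_0=O(n)\text{ and }\gamma_i=i(x_0+\rho x_i)=2i(1-i/L)+o(L).\]
Here $\sum\gamma_i^2=(\frac2{15}+o(1))L^3$. Completing the squares in $e_0$ and in each $e_i$, we obtain
\[ A+2B\ge\delta^2\left(12+o(1)-\frac{\gamma_0^2}{4m^2L}-\frac{8}{mL}\sum\gamma_i^2\right)=\delta^2\left(12-\frac{32}5+o(1)\right)\ge5\delta^2.\]
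It follows that $J'(\theta)=2\theta(A+2\theta^2B)\ge10\,\theta\delta^2$ on $[0,1]$. Since $J(1)=Q_G(\y)=0$, we get $\Phi_L(\x)=J(0)\le0$. If $\delta\ge1$, then $J(1-1/\delta)<0$, which contradicts \eqref{eq:Phi_nonneg} for end layers of sizes $a-1$ and $b+1$. Hence $a-b\le1$.
\end{proof}

\begin{claim}\label{claim:length}
We have
\[ \left|\,L-\sqrt{3n}+\frac35\,\right|\le\frac12+O(n^{-1/2})\qquad\text{and}\qquad\sigma=\frac4{\sqrt{3n}}-\frac{64}{15n}+O(n^{-3/2}).\]
\end{claim}

\begin{proof}
For $k\in\{L-1,L,L+1\}$, let $\varphi(k)$ be the infimum of $\Phi_k(\z)$ over odd $\z$ with $z_0=1$. Such vectors satisfy $\Lambda_k(\z)=0$ and $\Xi_k(\z)=4-2\sigma+2\sigma k=O(1)$. Applying \eqref{eq:Phi_nonneg} with the appropriate $\delta\in\{0,\frac12\}$, and then Claim \ref{claim:balanced}, we get
\begin{equation}\label{eq:phi}
\varphi(k)\ge-O(1)\quad\text{for all three }k,\qquad\varphi(L)\le0.
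\end{equation}

We now compute $\varphi(k)$. Let $\z':=(z_i)_{0<i<k}$ and $\g:=(1-2i/k)_{0<i<k}$, so that $\|\g\|_2^2=(k-1)(k-2)/(3k)$. Put
\[ T_0:=T(P_{k-1}),\qquad M_0:=T_0+\D(P_{k-1}),\qquad M:=M_0-\sigma T_0.\]
Whenever $z_0=1$ and $z_k=-1$, we have $i\,\omega_{0i}+(k-i)\,\omega_{ik}=k\big(\rho(1+z_i^2)-2g_iz_i\big)$, and so
\[ \Phi_k(\z)=U+\rho mk\,\|\z'-\g/\rho\|_2^2+\z'^\top M\z',\]
where
\[ U:=(4-2\sigma)m(m-1)-2\sigma m^2k+m(k-1)\left(\rho k-\frac{k-2}{3\rho}\right).\]
Since $\|M\|=O(n)$ and $mk=\Theta(n^{3/2})$, this is a strictly convex function of $\z'$. Its unique minimizer is odd by symmetry. Therefore
\begin{align*}
\varphi(k)&=U+\rho^{-2}\left(\g^\top M\g-(M\g)^\top(\rho mkI+M)^{-1}M\g\right)\\
&=U+(1+2\sigma)\,\g^\top M_0\g-\sigma\,\g^\top T_0\g-\frac{\|M_0\g\|_2^2}{mk}+O(\sqrt n).
\end{align*}
By the formulas for sums of powers, each of $\g^\top M_0\g$, $\g^\top T_0\g$ and $\|M_0\g\|_2^2$ is $k^{-2}$ times a fixed polynomial in $k$. So there are absolute constants $\kappa_1,\kappa_2,\kappa_3$ with
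\[ \g^\top M_0\g=\frac{k^3}{15}+\kappa_1k^2+O(k),\quad\g^\top T_0\g=\kappa_2k^3+O(k^2),\quad\|M_0\g\|_2^2=\kappa_3k^5+O(k^4).\]
The first leading coefficient is $\iint_{0<\xi<\eta<1}(\eta-\xi)(2-2\xi-2\eta)^2\,d\xi\,d\eta=\frac1{15}$. Expanding $1/\rho=1+\sigma+\sigma^2+O(\sigma^3)$ in $U$, we arrive at $\varphi(k)=\Psi(k)+Z(k)+O(\sqrt n)$, where
\[ \Psi(k):=4m^2-2\sigma m^2(k+1)+\frac23mk^2-\frac43\sigma mk^2+\frac{k^3}{15}\]
and $Z(k)$ is a linear combination, with absolute coefficients, of $m$, $\sigma mk$, $\sigma^2mk^2$, $k^2$, $\sigma k^3$ and $k^4/m$. Each of these six terms is $O(n)$ and changes by $O(\sqrt n)$ when $k$ changes by $1$. Hence \eqref{eq:phi} gives
\begin{equation}\label{eq:Psi}
\Psi(L)=O(n),\qquad\Psi(L\pm1)-\Psi(L)\ge-O(\sqrt n).
\end{equation}

With $\sigma$ fixed and $m=(n+1-k)/2$, the function $\Psi$ is a cubic polynomial in $k$. From now on $m=m(L)$. We have $\Psi'''=O(1)$, $\Psi''(L)=\frac43m+O(\sqrt n)$ and
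\begin{equation}\label{eq:derivative}
\Psi'(L)=\frac43mL-2\sigma m^2-4m-\frac23\sigma mL-\frac2{15}L^2+O(\sqrt n).
\end{equation}
By Taylor's formula, the second part of \eqref{eq:Psi} says that
\begin{equation}\label{eq:critical}
|\Psi'(L)|\le\frac23m+O(\sqrt n).
\end{equation}
The first part, divided by $L$, says that
\begin{equation}\label{eq:sigma}
2\sigma m^2=\frac{4m^2}L+\frac23mL-\frac{2\sigma m^2}L-\frac43\sigma mL+\frac{L^2}{15}+O(\sqrt n).
\end{equation}
Substituting \eqref{eq:sigma} into \eqref{eq:derivative} gives
\[ \Psi'(L)=\frac{2m}{3L}(L^2-6m)+\left(\frac{2\sigma m^2}L+\frac23\sigma mL-4m-\frac{L^2}5\right)+O(\sqrt n).\]
Both $\Psi'(L)$ and the large bracket are $O(n)$, so $L^2=6m+O(\sqrt n)$. Thus $L=\sqrt{3n}+O(1)$, and \eqref{eq:sigma} yields $\sigma L=4+O(n^{-1/2})$. The bracket is therefore $(\frac43+\frac83-4-\frac65)m+O(\sqrt n)$. Also,
\[ L^2-6m=L^2-3n+3L-3=2L\left(L-\sqrt{3n}+\tfrac32\right)+O(1).\]
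Altogether,
\[ \Psi'(L)=\frac43m\left(L-\sqrt{3n}+\frac35\right)+O(\sqrt n),\]
and \eqref{eq:critical} gives the bound on $L$.

Finally, divide \eqref{eq:sigma} by $2m^2$ and use $\frac L{3m}=\frac{2L}{3n}+\frac2n+O(n^{-3/2})$. We get
\[ \sigma=\frac2L+\frac{2L}{3n}+\frac1n\left(2-\frac43-\frac{16}3+\frac25\right)+O(n^{-3/2}).\]
Since $L=\sqrt{3n}+O(1)$, the first two terms add up to $4/\sqrt{3n}+O(n^{-3/2})$. This proves the formula for $\sigma$.
\end{proof}

By Claim \ref{claim:barbell} and \eqref{eq:barbell}, $G\cong KPK_{a+1,L-1,b+1}$. Theorem \ref{thm:main} now follows from Claims \ref{claim:balanced} and \ref{claim:length}.

\end{document}
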